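\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Vt}{\mathcal{V}}
\newcommand{\Et}{\mathcal{E}}
\newcommand{\Vy}{\mathbf{V}}
\newcommand{\Ey}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\tp}{t_{\mathrm{pot}}}

\title{Mixing times and sharp rates of convergence\\ for potlatch and smoothing processes}
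\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite irreducible Markov chain, we show that the $L^1$-Wasserstein mixing time of the potlatch process is within a universal constant factor of the total variation mixing time of the chain. For reversible chains the two distances to equilibrium agree up to a time shift of lower order. In particular, one process has cutoff if and only if the other does, and at the same time. This refinement fails without reversibility. We also determine, to second order in the spectral gap, the best general decay rate for the variance of the smoothing process, and we obtain exact asymptotics for the variance and the energy on the torus.
\end{abstract}

\section{Introduction}

How long does the potlatch process take to forget its initial state? In this model each site of a finite set carries some mass and a Poisson clock. When a clock rings, the site hands out its mass according to the corresponding row of a transition matrix $P$. In the dual model, the smoothing process, the site instead replaces its value by the $P$-weighted average of all the values. Both processes go back to Liggett and Spitzer \cite{LS} and Holley and Liggett \cite{HL}. The first is also known as the meteor process \cite{BBPS}, and the second as the asynchronous DeGroot dynamics \cite{EPP}.

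The expected mass profile evolves as the law of the continuous time chain with kernel $P$, so the potlatch process cannot mix faster than this chain. Billey, Burdzy, Pal and Sagan \cite[Sec.~3]{BBPS} conjectured that the mixing time of the chain also governs the convergence of the potlatch process on general graphs. They proved a bound of the right order on tori, and a general bound in terms of meeting times. Banerjee and Burdzy \cite{BB} addressed the conjecture for reversible kernels. They showed that the variance of the smoothing process decays at least at the rate $\gamma^{(2)}$, the spectral gap of $P^2$, and deduced a Wasserstein bound for the potlatch process. On the torus they found upper and lower bounds with slightly different exponents. Elboim, Peres and Peretz \cite{EPP} later obtained the rate $\gamma$, the spectral gap of $P$, together with bounds for non-reversible kernels. These spectral estimates can exceed the mixing time of the chain by a factor logarithmic in the number of sites.

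The same question has been studied for the averaging process \cite{AL}, whose clocks sit on the edges. There the answer depends on the graph. The process keeps up with the random walk on finite-dimensional graphs \cite{QS} and on the hypercube \cite{CQS}. It is slower by an unbounded factor on the complete graph \cite{CDSZ}, and its cutoff on random regular graphs comes later than that of the walk by a constant factor \cite{YZ}.

For the potlatch process we obtain an answer that holds on all graphs. Its mixing time is comparable to that of the chain for every irreducible kernel (Theorem \ref{general}). For reversible kernels the two processes mix at the same time to first order (Theorem \ref{reversible} and Corollary \ref{cutoff}), and an example shows that this cannot be extended to all kernels (Proposition \ref{example}). We then sharpen the estimates of \cite{BB}. For reversible kernels the variance decays at rate $2\gamma-\gamma^2-\gamma^3$ or faster, whatever the negative part of the spectrum, and the factor $\sqrt n$ can be removed from the $L^2$-Wasserstein bound (Theorem \ref{spectral}). On the torus we identify the exact exponent and the leading constants (Theorem \ref{torus}).

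The mixing results rest on the following observation. The clocks decide when a particle of mass moves, but they have no influence on the sequence of sites it visits. Couplings and stopping rules for the discrete time chain therefore remain valid when the clocks are frozen, and only the discrepancies in timing need to be controlled. We control them by a one-dimensional martingale in general, and by an energy inequality with a source term in the reversible case.

We do not determine the best constant in Theorem \ref{general}, and we do not treat the question in \cite{BB} about general initial configurations on $\mathbb{Z}^d$.

The results are stated in Section \ref{mainres}. Section \ref{prelim} collects the basic tools. Arbitrary kernels are treated in Section \ref{genker}, reversible kernels in Section \ref{revker}, and the torus in Section \ref{sectorus}.

\subsection{Acknowledgment of priority}
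Walks that share the site clocks are used in \cite{BBPS} and \cite{EPP}. The drift formulas \eqref{driftV}--\eqref{driftE} are essentially those of \cite{BB,EPP}, and a computation like \eqref{driftE} underlies the analysis of randomized Gauss--Seidel iteration in \cite{LL}. Formula \eqref{duhamel} extends the renewal equation of \cite[Lemma 5.2]{BB}. The proof of Theorem \ref{general} starts from a shift-coupling in the sense of \cite{AT}. The stopping rule in the second half of the proof of Theorem \ref{reversible} is the classical filling scheme \cite{Rost,LW}, and the use of hitting times of large sets there follows \cite{Ol,PS,BHP}. Results of \cite{BB} are numbered as in the arXiv version.

\section{Model definition and main results}\label{mainres}

Let $P=(p_{ij})$ be an irreducible transition matrix on $\I=\{1,\dots,n\}$, $2\le n<\infty$, with stationary law $\pi$. Neither aperiodicity nor reversibility is assumed unless stated. Put $L=I-P$ and $H_t=e^{-tL}$. Let $\cP=(N_i)_{i\in\I}$ be independent Poisson processes of rate one, called the clocks.

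Let $A_i$ be the identity matrix with its $i$th row replaced by the $i$th row of $P$. If the clocks that ring during $(s,t]$ are $i_1,\dots,i_k$, in this order, put $K_{s,t}=A_{i_1}\cdots A_{i_k}$, and write $K_t=K_{0,t}$. With $s=0$, the potlatch process (a row vector) and the smoothing process (a column vector) are
\[
\XX(t)=\XX(0)K_t,\qquad \YY(t)=A_{i_k}\cdots A_{i_1}\YY(0).
\]
Initial states are independent of the clocks. Reversing the order of the rings shows that $\YY(t)$ has the law of $K_t\YY(0)$.

Unless stated otherwise the total mass is one. The potlatch process then has a unique stationary law $\nu$. Existence follows from compactness, and uniqueness from the proof of Theorem \ref{general} (see also \cite[Thm.~3.2]{BBPS}). Throughout, $\xi$ denotes a sample from $\nu$ that is independent of everything else. Since $\E K_t=H_t$, we have $\E\xi=\pi$.

Let $\tv{\zeta}=\frac12\sum_i|\zeta_i|$. For a probability vector $\mu$ define
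\[
D_\mu(t)=\tv{\mu H_t-\pi},\qquad W_\mu(t)=\inf\E\tv{\XX-\XX'},
\]
where the infimum is over couplings in which $\XX$ has the law of $\mu K_t$ and $\XX'$ has law $\nu$. Thus $W_\mu(t)$ is the $L^1$-Wasserstein distance of the potlatch process from stationarity. Let $D=\sup_\mu D_\mu$, $W=\sup_\mu W_\mu$, and
\[
\tm(\eps)=\inf\{t:D(t)\le\eps\},\qquad \tp(\eps)=\inf\{t:W(t)\le\eps\}.
\]
We omit the argument when $\eps=1/4$. Jensen's inequality gives
\begin{equation}\label{lower}
D_\mu(t)\le W_\mu(t).
\end{equation}
Our first theorem is a converse to \eqref{lower}.

\begin{theorem}\label{general}
For every irreducible $P$, all probability vectors $\mu,\mu'$ and all $t\ge0$, $T>0$,
\begin{equation}\label{genbd}
\E\tv{\mu K_T-\mu'K_T}\le\tv{\mu H_t-\mu'H_t}+5\sqrt{t/T}.
\end{equation}
Consequently $W(t)\le2^{-\lfloor t/(800\,\tm)\rfloor}$, and
\[
\tm\le\tp\le1600\,\tm .
\]
\end{theorem}

By duality, this bounds the time that the smoothing process needs to reach consensus.

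\begin{corollary}\label{consensus}
Let $\YY(0)\in[0,1]^n$, $0<\eps<1$ and $T_\eps=\inf\{t:\max_iY_i(t)-\min_iY_i(t)\le\eps\}$. For every irreducible $P$ we have $\E T_\eps\le C\,\tm\log(n/\eps)$, where $C$ is a universal constant.
\end{corollary}

\begin{remark}
The lazy simple random walk on an Eulerian digraph with $n$ vertices and $m$ edges mixes in $O(nm)$ steps \cite{BPS}, so $\tm=O(nm)$ for the simple random walk kernel. Hence $\E T_\eps\le Cnm\log(n/\eps)$. The bound in \cite[Sec.~2]{EPP} is $Cnm^2\log(em/\eps^2)$, with $nm$ in place of $nm^2$ only for the lazy kernel.
\end{remark}

For reversible $P$, let $\gamma$ be the smallest non-zero eigenvalue of $L$. In this case no constant factor is lost.

\begin{theorem}\label{reversible}
If $P$ is reversible, then for every probability vector $\mu$ and all $t\ge0$, $s>0$,
\begin{equation}\label{revbd}
D_\mu(t+s)\le W_\mu(t+s)\le D_\mu(t)+\min\left\{\frac{1+(2t)^{1/4}}{\sqrt s},\ 5e^{-\gamma s/4}\right\}.
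\end{equation}
\end{theorem}

A sequence of processes has cutoff at times $t_k\to\infty$ if the distance at time $ct_k$ tends to $1$ for $c<1$ and to $0$ for $c>1$.

\begin{corollary}\label{cutoff}
(i) Let $P$ be reversible, $0<\delta<\eps<1$ and $t=\tm(\eps-\delta)$. With $C_\delta$ depending only on $\delta$,
\[
\tm(\eps)\le\tp(\eps)\le t+C_\delta\min\{1+\sqrt t,\ 1/\gamma\}.
\]
(ii) Consider reversible kernels with distances $D^{(k)},W^{(k)}$, times $t_k\to\infty$, and a non-increasing function $\varphi$ on $(0,\infty)$. Then $D^{(k)}(ct_k)\to\varphi(c)$ at all continuity points of $\varphi$ if and only if the same holds for $W^{(k)}(ct_k)$. In particular, the potlatch processes have cutoff at $t_k$ if and only if the chains do.
\end{corollary}

For example, the potlatch process on the hypercube $\{0,1\}^k$ has cutoff at $\frac14k\log k$, whereas the spectral estimate of \cite{EPP} gives order $k^2$. Reversibility is needed here.

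\begin{proposition}\label{example}
There are irreducible kernels $P^{(m)}$ and $\eps>0$ such that the chains have cutoff at time $m$, but $\liminf_{m\to\infty}W^{(m)}((1+\eps)m)>0$.
\end{proposition}

We turn to mean square estimates for reversible $P$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\pi)$. The variance and energy functionals are
\[
\Vy(f)=\|f\|^2-\langle f,1\rangle^2,\quad \Ey(f)=\langle f,Lf\rangle,\quad \Vt(t)=\Vy(\YY(t)),\quad \Et(t)=\Ey(\YY(t)).
\]
Let $\gamma^{(2)}$ be the minimum of $2\lambda-\lambda^2$ over the non-zero eigenvalues $\lambda$ of $L$, and put
\[
\varrho=\max\left\{\gamma^{(2)},\ \frac{2\gamma}{1+\gamma},\ 2\gamma-\gamma^2-\gamma^3\right\}\le2\gamma .
\]
Write $\pi_*=\min_i\pi_i$ and $\pi^*=\max_i\pi_i$. Let $\DD(\cdot)$ denote a law, and $d_W^{(2)}$ the $L^2$-Wasserstein distance for the Euclidean norm.

\begin{theorem}\label{spectral}
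Suppose that $P$ is reversible and $t\ge0$.

(i) For every initial state, $\E\Vt(t)\le3e^{-\varrho t}\,\E\Vt(0)$. For some non-constant initial state, $\E\Vt(t)\ge e^{-2\gamma t}\Vt(0)$.

(ii) For any (possibly random) $\XX(0)\ge0$ with total mass $M$,
\[
d_W^{(2)}\big(\DD(\XX(t)),\DD(M\xi)\big)\le36\sqrt{\frac{\pi^*}{\pi_*}\,\E M^2}\;e^{-\varrho t/2}.
\]
\end{theorem}

\begin{remark}\label{optimal}
Theorems 2.2 and 2.3 of \cite{BB} have the rate $\gamma^{(2)}$, which can be arbitrarily small compared with $\gamma$, and the latter has $\sqrt{2n}$ in place of $36$. As a function of $\gamma\le1$, the rate $2\gamma-\gamma^2-\gamma^3$ is within $\gamma^3$ of the best possible. Indeed, for $p_{ij}=(1-\gamma)\delta_{ij}+\gamma/n$, formula \eqref{driftV} shows that $\E\Vt$ decays at the exact rate $2\gamma-\gamma^2+\gamma^2/n$. One might hope that the rate $2\gamma-\gamma^2$ always holds. Remark \ref{srg} shows that it does not.
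\end{remark}

Finally, let $P$ be the simple random walk on $\T_n^d=(\mathbb{Z}/n\mathbb{Z})^d$, with $d$ fixed. The eigenvalues of $L$ are $\lambda_x=d^{-1}\sum_{l=1}^d(1-\cos(2\pi x_l/n))$, $x\in\T_n^d$. Put
\[
\Sigma_j(t)=n^{-d}\sum_{x\ne0}\lambda_x^je^{-2\lambda_xt}.
\]

\begin{theorem}\label{torus}
Let $\YY(0)$ be the indicator of the origin in $\T_n^d$. Let $\kappa$ be the unique solution in $(0,2\gamma)$ of $n^{-d}\sum_{x\ne0}\lambda_x^2/(2\lambda_x-\kappa)=1$, and put $\eta=2\gamma-\kappa$. Then $\eta\sim16\pi^4d^{-1}n^{-d-4}$ as $n\to\infty$, and as $\min(n,t)\to\infty$,
\[
\E\Vt(t)\sim2n^{-d}e^{\eta t}\,\Sigma_0(t),\qquad \E\Et(t)\sim2n^{-d}e^{\eta t}\,\Sigma_1(t).
\]
In particular, for all large $n$ and $t$, with constants depending only on $d$,
\[
\E\Vt(t)\asymp\frac{n^{-d}e^{-\kappa t}}{t^{d/2}\wedge n^d},\qquad
\E\Et(t)\asymp\frac{n^{-d}e^{-\kappa t}}{t^{d/2+1}\wedge n^{d+2}}.
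\]
\end{theorem}

This closes the gap between the exponents in the upper and lower bounds of \cite[Thm.~2.6]{BB}.

\section{Preliminaries}\label{prelim}

The matrices $K_{s,t}$ are stochastic, so $u\mapsto\tv{\zeta K_u}$ is non-increasing for every signed measure $\zeta$. We will use this repeatedly.

Let $S=(S_k)_{k\ge0}$ be a discrete time chain with kernel $P$ and initial law $\mu$. Let $\tau\le\infty$ be a randomized stopping time for $S$, with $(S,\tau)$ independent of the clocks. Define $a_u$ by setting $a_0=0$ and letting $a$ increase by one whenever the clock at $S_{a_{u-}}$ rings. We call $Z_u=S_{a_u}$ the walker that follows $S$. Given $(S,\tau)$, the counting process $a$ has intensity one, so it is a Poisson process. Hence $Z$ is the continuous time chain with semigroup $H_t$. Define random measures
\[
\alpha_u(y)=\Pp(\tau\le a_u,\ Z_u=y\mid\cP),\qquad \sigma_u(y)=\Pp(\tau\le a_u,\ S_\tau=y\mid\cP).
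\]
They depend only on the rings up to time $u$.

\begin{lemma}\label{walker}
We have $\alpha_0=\sigma_0$. The process $\alpha-\sigma$ changes only at rings, and a ring at $i$ at time $u$ changes it by $-\alpha_{u-}(i)L(i,\cdot)$. Moreover,
\[
\Pp(Z_u=\cdot\mid\cP)=\mu K_u,\qquad \alpha_u\le\mu K_u,\qquad \sigma_u\le\Pp(\tau<\infty,\ S_\tau=\cdot).
\]
\end{lemma}

\begin{proof}
Freeze the clocks and suppose that $i$ rings at time $u$. Then $a_{u-}$ is a bounded stopping time for $S$. By the strong Markov property, on $\{\tau\le a_{u-},Z_{u-}=i\}$ the new position has law $P(i,\cdot)$. This changes $\alpha$ by $-\alpha_{u-}(i)L(i,\cdot)$ and leaves $\sigma$ unchanged. On $\{a_{u-}<\tau\le a_u\}$ we have $Z_u=S_\tau$, so this event adds the same measure to $\alpha$ and $\sigma$. There are no other changes. Taking $\tau=0$ gives the formula for the conditional law of $Z_u$, and the bound on $\alpha_u$ follows. The bound on $\sigma_u$ holds because $(S,\tau)$ is independent of $\cP$.
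\end{proof}

\begin{lemma}\label{lag}
Let $M$ be an integer-valued adapted process which jumps by $+1$ and by $-1$, each with intensity $\chi_u\in\{0,1\}$, and has no other jumps. Suppose that $\chi_u=0$ whenever $M_u=0$. Then $\E\int_0^T\chi_u\,du\le\sqrt{2T}\,\E|M_0|$ for $T>0$.
\end{lemma}

\begin{proof}
By conditioning and symmetry, assume $M_0=m\ge1$. Then $M$ is a non-negative martingale with $\langle M\rangle_u=2\int_0^u\chi$. Put $R=\lceil\sqrt{2T}\rceil$. If $m\ge R$, the claim follows from $\chi\le1$. Otherwise let $\theta$ be the hitting time of $R$. Optional stopping gives $\Pp(\theta\le T)\le m/R$ and
\[
2\,\E\int_0^{\theta\wedge T}\chi_u\,du=\E M_{\theta\wedge T}^2-m^2\le Rm-m^2\le(R-1)m .
\]
Hence $\E\int_0^T\chi_u\,du\le m\big((R-1)/2+T/R\big)\le m\sqrt{2T}$.
\end{proof}

In the rest of this section $P$ is reversible. Let $e_i$ be the indicator of $i$. A ring at $i$ changes a smoothing profile $f$ by $-(Lf)(i)e_i$. Expanding the squares shows that the generator $\LL$ of the smoothing process satisfies
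\begin{align}
\LL\Vy(f)&=-2\Ey(f)+\sum_i\pi_i(1-\pi_i)(Lf)(i)^2,\label{driftV}\\
\LL\Ey(f)&=-\sum_i\pi_i(1+p_{ii})(Lf)(i)^2\le-\|Lf\|^2.\label{driftE}
\end{align}

For a signed measure $\zeta$, we call $h_t=\zeta K_t/\pi$ a potlatch density. By reversibility, a ring at $i$ changes $h$ by $-h(i)Le_i$. In particular, $L\YY(t)$ is a potlatch density. With $\widehat N_i(s)=N_i(s)-s$, variation of constants gives
\[
h_t=H_th_0-\sum_i\int_0^th_{s-}(i)\,LH_{t-s}e_i\,d\widehat N_i(s).
\]
The stochastic integrals are orthogonal and have mean zero. So, for deterministic $h_0$,
\begin{equation}\label{duhamel}
\E\|h_t\|^2=\|H_th_0\|^2+\sum_i\pi_i\int_0^tG_i(t-s)\,\E h_s(i)^2\,ds,\qquad G_i(u):=(L^2H_{2u})(i,i).
\end{equation}

\section{Convergence rates for general kernels}\label{genker}

\begin{proof}[Proof of Theorem \ref{general}]
Let $S$ start from $\mu$, and let $\tau$ be an independent Poisson variable with mean $t$, so that $S_\tau$ has law $\mu H_t$. Define $(S',\tau')$ in the same way from $\mu'$. Couple the two pairs as follows. Couple $S_\tau$ and $S'_{\tau'}$ optimally. Sample $(\tau,S_0,\dots,S_\tau)$ and its primed analogue from their conditional laws given the endpoints. Continue both paths by a common chain if the endpoints agree, and independently otherwise. The event $F=\{S_\tau=S'_{\tau'}\}$ satisfies
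\[
\Pp(F^c)=\tv{\mu H_t-\mu'H_t},\qquad S_{\tau+k}=S'_{\tau'+k}\ \text{ on $F$, for all }k\ge0 .
\]

Take the clocks independent of all this. Let $Z,Z'$ be the walkers that follow $S,S'$, with step counters $a,a'$, and put $\chi_u=\mathbf 1\{Z_u\ne Z'_u\}$. By Lemma \ref{walker}, given the clocks, $(Z_u,Z'_u)$ is a coupling of $\mu K_u$ and $\mu'K_u$. By monotonicity of the total variation norm,
\begin{equation}\label{occupation}
T\,\E\tv{\mu K_T-\mu'K_T}\le\int_0^T\E\tv{\mu K_u-\mu'K_u}\,du\le\E\int_0^T\chi_u\,du .
\end{equation}
Note that the walkers are allowed to separate after they meet.

Work in the filtration of the clocks, enlarged at time zero by $(S,\tau,S',\tau')$, and let
\[
M_u=(a_u-\tau)-(a'_u-\tau').
\]
When the walkers are at different sites they use different clocks, so $M$ jumps by $+1$ and by $-1$ at rate one each. When they are at the same site they step simultaneously, and $M$ does not change. Thus $M$ is a martingale with $\langle M\rangle_u=2\int_0^u\chi\le2u$.

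Let $\theta$ be the first time at which both $a\ge\tau$ and $a'\ge\tau'$. Then $\E\theta\le\E\tau+\E\tau'=2t$, and
\[
\E M_\theta^2\le\E(\tau-\tau')^2+2\,\E\theta\le8t .
\]
On $F$, if $u\ge\theta$ and $M_u=0$, then $Z_u=Z'_u$. So Lemma \ref{lag} applies to $u\mapsto\mathbf 1_FM_{\theta+u}$, and
\[
\E\int_0^T\chi_u\,du\le T\,\Pp(F^c)+\E\theta+\sqrt{2T}\,\E|M_\theta|\le T\,\Pp(F^c)+2t+4\sqrt{tT}.
\]
With \eqref{occupation}, this proves \eqref{genbd} when $t/T\le1/4$. Otherwise \eqref{genbd} is trivial.

Let $\overline W(t)=\max_{x,y}\E\tv{K_t(x,\cdot)-K_t(y,\cdot)}$. A signed measure $\zeta$ with total mass zero is $\tv\zeta$ times a convex combination of the measures $\delta_x-\delta_y$. Hence $\E\tv{\zeta K_t}\le\tv\zeta\,\overline W(t)$. It follows that $\overline W(t+s)\le\overline W(t)\overline W(s)$ and, taking $\zeta=\mu-\xi$, that $W\le\overline W$.

The quantity $\max_{x,y}\tv{H_t(x,\cdot)-H_t(y,\cdot)}$ is submultiplicative for the same reason. It is at most $1/2$ at time $\tm$, hence at most $1/4$ at time $2\tm$. Now \eqref{genbd} with $t=2\tm$ and $T=800\,\tm$ gives $\overline W(800\,\tm)\le1/2$. Therefore
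\begin{equation}\label{Wbar}
W(t)\le\overline W(t)\le2^{-\lfloor t/(800\,\tm)\rfloor}.
\end{equation}
This and \eqref{lower} give the remaining claims. The argument applies to any stationary law, so $\nu$ is unique.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consensus}]
Since $\YY(t)$ has the law of $K_t\YY(0)$, we have $\E|Y_x(t)-Y_y(t)|\le\overline W(t)$. By Markov's inequality, $\Pp(T_\eps>t)\le\min\{1,n^2\overline W(t)/\eps\}$. Insert \eqref{Wbar} and integrate over $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
The state space consists of $\{0,1\}^m$ and extra states $u_1,\dots,u_m$. Let $q$ be the product Bernoulli$(1/m)$ law on $\{0,1\}^m$. From $u_j$, $j<m$, the chain moves to $u_{j+1}$, and from $u_m$ it moves to a sample from $q$. From $(z_1,\dots,z_m)$ it moves to $u_1$ with probability $m^{-2}$. Otherwise it moves to $(z,z_1,\dots,z_{m-1})$, where $z$ is a fresh Bernoulli$(1/m)$ bit. The chain is irreducible, and
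\[
\pi=\frac m{m+1}\Big(q+m^{-2}\sum_j\delta_{u_j}\Big).
\]
If the moves to $u_1$ are suppressed, the law after any $k\ge m$ steps is exactly $q$. Hence $\tv{P^k(x,\cdot)-q}\le k/m^2$ for all $x$ and $k\ge m$. From $u_1$, the chain needs $m$ steps to reach $\{0,1\}^m$. By concentration of the Poisson law, there is cutoff at time $m$.

Put $b=1/240$, $R=2(2b\sqrt m+1)$, and
\[
\Gamma(\XX)=\max_{B}\big(\XX(B)-R\,\pi(B)\big)\in[0,1],
\]
where $B$ ranges over sets of states. The function $\Gamma$ is $1$-Lipschitz for the total variation norm. We compare its mean at time $(1+\eps)m$ with its stationary mean.

Let $Z$ be a walker with initial law $q$. Since $q\le2\pi$,
\[
\Pp(Z_s=y,\ |a_s-s|\le b\sqrt m\mid\cP)\le\sum_{k:\,|k-s|\le b\sqrt m}qP^k(y)\le R\pi_y .
\]
So $\E\Gamma(qK_s)\le\Pp(|a_s-s|>b\sqrt m)\le s/(b^2m)$. The potlatch process started from $\delta_{u_1}$ equals $q$ at the moment the mass leaves $u_m$. This stopping time lies in $[(1-\eps)m,(1+\eps)m]$ with probability tending to one. With $\eps=b^2/240$, the strong Markov property gives
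\begin{equation}\label{transient}
\limsup_{m\to\infty}\E\Gamma(\delta_{u_1}K_{(1+\eps)m})\le2\eps/b^2=1/120 .
\end{equation}

Next let $v_j$ be the string whose only $1$ is in position $j$. Then $\pi(v_j)\le1/m$, $\pi(v_j)\sim1/(em)$, and $P(v_j,v_{j+1})=(1-m^{-2})(1-m^{-1})$ for $j<m$. For each $j\le m/4$, place a token at $v_j$. A token moves from $v_l$ to $v_{l+1}$ when the clock at $v_l$ rings; for $l>m$ we use fictitious sites with independent clocks. Let $B$ be the set of sites among $v_1,\dots,v_m$ occupied by tokens at time $s=m/4$.

Tokens that meet stay together. By Lemma \ref{lag}, two initially adjacent tokens are still apart at time $s$ with probability at most $\sqrt{2/s}$. So $\E|B|\le1+\sqrt{m/2}$, and $R\,\E\pi(B)\le4b$ for large $m$. Each token is still in $\{v_1,\dots,v_m\}$ with probability $1-o(1)$, uniformly in $j$. In that case a fraction at least $P(v_1,v_2)^m=e^{-1}+o(1)$ of the initial mass at $v_j$ has travelled with it. Since $\E\xi=\pi$,
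\[
\E\,(\xi K_s)(B)\ge\frac{1-o(1)}{4e^2}\ge\frac1{30}
\]
for large $m$. Thus $\E\Gamma(\xi)=\E\Gamma(\xi K_s)\ge1/30-4b=1/60$. With \eqref{transient}, this gives $\liminf W^{(m)}((1+\eps)m)\ge1/120$.
\end{proof}

\section{Convergence rates for reversible kernels}\label{revker}

In this section $P$ is reversible. For $r$ with $\langle r,1\rangle=0$, let $L^{-1}r$ be the mean zero solution of $Lf=r$, and put $\|r\|_{-1}^2=\langle r,L^{-1}r\rangle$. Note that $\gamma\|r\|_{-1}^2\le\|r\|^2$. In the next lemma, $h$ should be thought of as a potlatch density fed by a source, and $g_u$ as the total input up to time $u$.

\begin{lemma}\label{energy}
Let $h,g$ be bounded adapted processes with values in $\mathbb{R}^n$, right-continuous with left limits, and put $r=h-g$. Suppose that $\langle r_0,1\rangle=0$, that $r$ changes only at rings, and that a ring at $i$ at time $u$ changes $r$ by $-h_{u-}(i)Le_i$. Then $\E\|r_u\|_{-1}^2$ is absolutely continuous in $u$, and almost everywhere
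\[
\frac d{du}\E\|r_u\|_{-1}^2\le\E\|g_u\|^2-\E\|r_u\|^2 .
\]
\end{lemma}

\begin{proof}
The mean of $r$ remains zero. A ring at $i$ changes $\|r\|_{-1}^2$ by
\[
-2\pi_ih(i)r(i)+\pi_i(1-p_{ii})h(i)^2\le\pi_i\big(g(i)^2-r(i)^2\big),
\]
where all values are taken just before the ring. Each clock rings at rate one, so summing over $i$ proves the claim.
\end{proof}

\begin{lemma}\label{stationary}
We have $\E\|\xi/\pi-1\|^2\le1$ and $\E\|\xi/\pi-1\|_{-1}^2\le1$.
\end{lemma}

\begin{proof}
Take $h_u=\xi K_u/\pi$ and $g=1$ in Lemma \ref{energy}. The derivative vanishes by stationarity, which gives the first bound. A ring at $i$ changes $L^{-1}r$ by $-h(i)(e_i-\pi_i)$. So the drift of $\|L^{-1}r\|^2$ is
\[
-2\langle h,L^{-1}r\rangle+\sum_i\pi_i(1-\pi_i)h(i)^2\le-2\|r\|_{-1}^2+1+\|r\|^2 .
\]
This drift has mean zero, and the second bound follows from the first.
\end{proof}

\begin{lemma}\label{tvlem}
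Let $\zeta$ be a bounded random signed measure with total mass zero, independent of the clocks. For $0<v\le s$,
\[
\E\tv{\zeta K_s}\le\frac{e^{-\gamma(s-v)/2}}{2\sqrt v}\,\big(\E\|\zeta/\pi\|_{-1}^2\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{energy} with $g=0$ and $r_u=\zeta K_u/\pi$. Since $\|r\|^2\ge\gamma\|r\|_{-1}^2$,
\[
\int_{s-v}^s\E\|r_u\|^2\,du\le\E\|r_{s-v}\|_{-1}^2\le e^{-\gamma(s-v)}\,\E\|r_0\|_{-1}^2 .
\]
For $u\le s$ we have $\tv{\zeta K_s}\le\tv{\zeta K_u}\le\frac12\|r_u\|$. Average over $u\in[s-v,s]$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reversible}]
The lower bound is \eqref{lower}. The two upper bounds come from two choices of $\tau$ in Lemma \ref{walker}.

\emph{The first bound.} Let $\beta=\min(\mu H_t,\pi)$, a measure of total mass $1-D_\mu(t)$. Let $\tau_0$ be a Poisson variable with mean $t$, independent of $S$. Set $\tau=\tau_0$ with probability $\beta(S_{\tau_0})/(\mu H_t)(S_{\tau_0})$, and $\tau=\infty$ otherwise. Then $\Pp(\tau<\infty,S_\tau=\cdot)=\beta$, so $0\le\sigma_u\le\beta\le\pi$.

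We compare $\alpha$ with the process in which all of $\beta$ is injected at time $t$. Put
\[
h_u=\frac{\alpha_u-\mathbf 1_{\{u\ge t\}}\beta K_{t,u}}\pi,\qquad g_u=\frac{\sigma_u-\mathbf 1_{\{u\ge t\}}\beta}\pi,\qquad r_u=h_u-g_u .
\]
The jumps of $h$ and $g$ at time $t$ cancel in $r$. By Lemma \ref{walker} and reversibility, the hypotheses of Lemma \ref{energy} hold, with $r_0=0$ and $|g_u|\le1$.

Let $\Theta$ be the time at which $a$ reaches $\tau_0$. It is a sum of $\tau_0$ independent unit exponentials, so it has mean $t$ and variance $2t$. Since $0\le\sigma_u\le\beta$,
\[
\E\langle|g_u|,1\rangle\le\Pp(\Theta\le u)\ \text{ for }u<t,\qquad \E\langle|g_u|,1\rangle\le\Pp(\Theta>u)\ \text{ for }u\ge t .
\]
Also $\|g_u\|^2\le\langle|g_u|,1\rangle$. Integrating, and using Lemma \ref{energy}, we get
\begin{equation}\label{integrals}
\int_0^\infty\E\|r_u\|^2du\le\E|\Theta-t|\le\sqrt{2t},\qquad
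\int_t^\infty\E\langle|g_u|,1\rangle\,du\le\E(\Theta-t)^+\le\tfrac12\sqrt{2t}.
\end{equation}

For $u\ge t$ we have $\mu K_u\ge\alpha_u$, and $(\pi-\beta)K_{t,u}$ is a non-negative measure of mass $D_\mu(t)$. Therefore
\begin{align*}
\tv{\mu K_u-\pi K_{t,u}}=\sum_y(\pi K_{t,u}-\mu K_u)^+(y)
&\le D_\mu(t)+\langle h_u^-,1\rangle\\
&\le D_\mu(t)+\langle|g_u|,1\rangle+\tfrac12\|r_u\|,
\end{align*}
where the last step uses $\langle r_u,1\rangle=0$. The left side is non-increasing in $u$. Average over $u\in[t,t+s]$ and put $x=\sqrt{2t}/s$. By \eqref{integrals},
\[
\E\tv{\mu K_{t+s}-\pi K_{t,t+s}}\le D_\mu(t)+\tfrac12x+\tfrac12\sqrt x .
\]
We may assume $x\le1$, since otherwise the claimed bound exceeds one. The right side is then at most $D_\mu(t)+(2t)^{1/4}/\sqrt s$. Finally, Lemma \ref{stationary} and Lemma \ref{tvlem} with $v=s$ give $\E\tv{(\pi-\xi)K_{t,t+s}}\le1/(2\sqrt s)$. Since $\xi K_{t,t+s}$ has law $\nu$, the first bound follows.

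\emph{The second bound.} We may assume $s\ge2/\gamma$. Define $\tau$ recursively. At step $k$, if the chain has not yet stopped and is at $y$, stop it with probability
\[
\min\left\{1,\ \frac{2\pi_y-\Pp(\tau<k,\ S_\tau=y)}{\Pp(\tau\ge k,\ S_k=y)}\right\}.
\]
Then $\Pp(\tau<\infty,S_\tau=y)\le2\pi_y$ for all $y$. Let $B$ be the set where this inequality is strict. Then $\pi(B)\ge1/2$. At points of $B$ the stopping probability is always one, so $\tau$ is at most the hitting time of $B$ by $S$.

If $f$ vanishes on $B$, then $\Ey(f)\ge\gamma\Vy(f)\ge\gamma\pi(B)\|f\|^2$. Hence the stationary continuous time chain avoids $B$ for a time $v$ with probability at most $e^{-\gamma v/2}$. Put $T=t+s/2$, and let $b$ be the total mass of $\alpha_T$. By the Markov property at time $t$,
\begin{equation}\label{unstopped}
\E(1-b)=\Pp(\tau>a_T)\le\Pp(Z\text{ avoids $B$ during }[t,T])\le D_\mu(t)+e^{-\gamma s/4}.
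\end{equation}

Apply Lemma \ref{energy} with $h=\alpha/\pi$ and $g=\sigma/\pi$. Since $0\le g\le2$ and $r_0=0$, it gives $\E\|r_T\|_{-1}^2\le4/\gamma$. The measure $\zeta=\alpha_T-b\xi$ has total mass zero, and
\[
\zeta/\pi=r_T+(g_T-b)-b(\xi/\pi-1).
\]
Here $\|g_T-b\|^2=\Vy(g_T)\le1$. By Lemma \ref{stationary} and the triangle inequality, $(\E\|\zeta/\pi\|_{-1}^2)^{1/2}\le4/\sqrt\gamma$. Lemma \ref{tvlem}, applied to the clocks after time $T$ with $v=1/\gamma$, gives
\[
\E\tv{\zeta K_{T,t+s}}\le2\sqrt e\,e^{-\gamma s/4}.
\]
The measure $\mu K_T-\xi-\zeta$ is a difference of two non-negative measures of mass $1-b$. So \eqref{unstopped} yields
\[
W_\mu(t+s)\le\E\tv{(\mu K_T-\xi)K_{T,t+s}}\le D_\mu(t)+(1+2\sqrt e)e^{-\gamma s/4},
\]
and $1+2\sqrt e<5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cutoff}]
For (i), take $s=\min\{\delta^{-2}(1+(2t)^{1/4})^2,\ 4\gamma^{-1}\log(5/\delta)\}$ in \eqref{revbd}. For (ii), note that \eqref{revbd} gives $D^{(k)}(ct_k)\le W^{(k)}(ct_k)\le D^{(k)}(c't_k)+O(t_k^{-1/4})$ for all fixed $0<c'<c$.
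\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
(i) For $0\le c\le1$, formulas \eqref{driftV} and \eqref{driftE} give
\begin{equation}\label{lyap}
\LL(\Vy+c\Ey)(f)\le-2\Ey(f)+(1-c)\|Lf\|^2 .
\end{equation}
The right side is at most $-\rho(\Vy+c\Ey)(f)$ provided that
\[
Q(\lambda):=2\lambda-(1-c)\lambda^2-\rho(1+c\lambda)\ge0
\]
at every non-zero eigenvalue $\lambda$ of $L$. These eigenvalues lie in $[\gamma,2]$. The condition holds for $(c,\rho)=(0,\gamma^{(2)})$ and for $(c,\rho)=(1,2\gamma/(1+\gamma))$.

The third rate $\rho=2\gamma-\gamma^2-\gamma^3$ is positive only if $\gamma<1$. In that case take $c=\gamma$. Then $Q$ is concave,
\[
Q(\gamma)=\gamma^2(2\gamma-\rho)\ge0,\qquad Q(2)=\gamma(2-3\gamma+3\gamma^2+2\gamma^3)\ge0,
\]
so the condition holds again. The upper bound follows from Gronwall's inequality and $\Vy\le\Vy+c\Ey\le3\Vy$.

For the lower bound, let $\YY(0)$ be a constant plus an eigenfunction with eigenvalue $\gamma$. By convexity, $\E\Vt(t)\ge\Vy(H_t\YY(0))=e^{-2\gamma t}\Vt(0)$.

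(ii) Let $h$ be a potlatch density with deterministic $h_0$, and put $\phi(t)=\E\|h_t\|^2$. By the spectral theorem, $G_i(u)=\int\lambda^2e^{-2\lambda u}\,\omega_i(d\lambda)$, where $\omega_i$ is a probability measure on $[0,2]$ with mean $1-p_{ii}\le1$. Hence
\[
G_i(u)\le\min\{2,\ (2eu)^{-1},\ (eu)^{-2}\}.
\]
The right side has integral $(2+\log8)/(2e)<4/5$. So \eqref{duhamel} gives $\sup_t\phi(t)\le5\phi(0)$. By the Markov property,
\begin{equation}\label{quasi}
\phi(t)\le5\phi(s),\qquad s\le t .
\end{equation}

Now suppose $\langle h_0,1\rangle=0$. Then $h_t=L\YY(t)$, where $\YY(0)=L^{-1}h_0$, and $\gamma^2\Vt(0)\le\phi(0)$. By \eqref{driftE}, $\E\Et$ is non-increasing and $\int_t^\infty\phi\le\E\Et(t)$. By \eqref{lyap} with $c=1$, we have $2\int_t^\infty\E\Et\le3\,\E\Vt(t)$. Combining these facts with \eqref{quasi} and part (i),
\[
\phi(t+2/\gamma)\le5\gamma\,\E\Et(t+1/\gamma)\le\tfrac{15}2\gamma^2\,\E\Vt(t)\le\tfrac{45}2e^{-\varrho t}\phi(0).
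\]
Use \eqref{quasi} for times below $2/\gamma$. Since $\varrho\le2\gamma$ and $\frac{45}2e^4<36^2$, we obtain $\phi(t)\le36^2e^{-\varrho t}\phi(0)$ for all $t\ge0$.

By conditioning and scaling, it is enough to treat a deterministic probability vector $\XX(0)=\mu$. Apply the last bound, conditionally on $\xi$, to $h_0=(\mu-\xi)/\pi$. By Lemma \ref{stationary},
\[
\E\|h_0\|^2=\|\mu/\pi\|^2-1+\E\|\xi/\pi-1\|^2\le1/\pi_* .
\]
The squared Euclidean norm of $\mu K_t-\xi K_t$ is at most $\pi^*\|h_t\|^2$, and (ii) follows.
\end{proof}

\section{Convergence rates for the smoothing process on the torus}\label{sectorus}

We begin with simple random walk on any connected regular graph with $N$ vertices on which $G_i$ does not depend on $i$. Let $\YY(0)$ be the indicator of a vertex. With $\lambda$ running over the non-zero eigenvalues of $L$, counted with multiplicity, put
\[
\Delta(t)=\E\sum_i(L\YY(t))(i)^2,\qquad G(t)=\frac1N\sum_\lambda\lambda^2e^{-2\lambda t},\qquad \Phi(r)=\frac1N\sum_\lambda\frac{\lambda^2}{2\lambda-r}.
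\]
Then $G_i=G$, and \eqref{duhamel} for $h=L\YY$ becomes the renewal equation of \cite{BB},
\begin{equation}\label{renewal}
\Delta(t)=G(t)+\int_0^tG(s)\Delta(t-s)\,ds .
\end{equation}

\begin{lemma}\label{roots}
We have $\int_0^\infty G=1/2$, $\int_0^\infty\Delta=1$, and
\[
\Delta(t)=\sum_{r:\,\Phi(r)=1}\frac{e^{-rt}}{\Phi'(r)} .
\]
All the roots $r$ and all the coefficients are positive. Exactly one root, $\kappa$, lies in $(0,2\gamma)$.
\end{lemma}

\begin{proof}
We have $\int G=\Phi(0)=\operatorname{tr}L/(2N)=1/2$. By \eqref{renewal}, the Laplace transform of $\Delta$ at $z>0$ is $\Phi(-z)/(1-\Phi(-z))$, so $\int\Delta=1$. If there are $\ell$ distinct non-zero eigenvalues, then $\Phi=1$ is a polynomial equation of degree $\ell$. Since $\Phi'>0$ away from the poles, there is one root in $(0,2\gamma)$ and one between any two consecutive poles. These are all the roots, and partial fractions give the formula.
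\end{proof}

\begin{remark}\label{srg}
The lemma applies to the strongly regular graph with parameters $(112,30,2,10)$, the collinearity graph of the generalized quadrangle of order $(3,9)$; see \cite{BV}. Its adjacency eigenvalues are $30$, $2$ and $-10$, with multiplicities $1$, $90$ and $21$. So $\gamma=14/15$ and
\[
\Phi(2\gamma-\gamma^2)=\frac1{112}\Big(90+21\cdot\frac{50}{47}\Big)>1 .
\]
Hence $\kappa<2\gamma-\gamma^2$. Since $\Delta(t)\le4N\,\E\Vt(t)$, the variance decays at a rate strictly below $2\gamma-\gamma^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{torus}]
Here $N=n^d$ and $G=\Sigma_2$. Assume $n\ge5$. All constants depend only on $d$.

For $x\in(-n/2,n/2]^d$ we have $\lambda_x\asymp|x|^2/n^2$. The eigenvalue $\gamma\sim2\pi^2/(dn^2)$ has multiplicity $2d$, and all other non-zero eigenvalues are at least $2\gamma$. Isolating the terms with $\lambda_x=\gamma$ gives, for $j=0,1,2$,
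\begin{equation}\label{late}
\Sigma_j(t)=2d\,n^{-d}\gamma^je^{-2\gamma t}\big(1+O(e^{-ct/n^2})\big),\qquad t\ge n^2,
\end{equation}
with a non-negative error term. For $1\le t\le n^2$, put $\ell=n/\sqrt t\in[1,n]$ and use $\sum_{x\ne0}|x|^{2j}e^{-c|x|^2/\ell^2}\asymp\ell^{d+2j}$. Together these give
\begin{equation}\label{order}
\Sigma_j(t)\asymp(t\wedge n^2)^{-d/2-j}e^{-2\gamma t},\qquad t\ge1 .
\end{equation}
In particular, with $p=d/2+2$, we have $G(t)\le C(1+t)^{-p}$ for all $t\ge0$.

\emph{Step 1: the exponent.} Put $b=2d\gamma^2n^{-d}$, and write $\Phi(r)=b/(2\gamma-r)+\Psi(r)$. The eigenvalues in $\Psi$ are at least $2\gamma$, so $0\le\Psi'\le1$ on $[0,2\gamma]$. Since $\Psi(0)=1/2-b/(2\gamma)$, we get $\Psi(\kappa)\to1/2$. The equation $\Phi(\kappa)=1$ now gives
\begin{equation}\label{exponent}
\eta\sim2b\sim\frac{16\pi^4}{d\,n^{d+4}},\qquad \Phi'(\kappa)=\frac b{\eta^2}+O(1)\sim\frac1{4b}.
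\end{equation}

\emph{Step 2: the polynomial regime.} Both $G$ and $\Delta$ are decreasing, by Lemma \ref{roots}. Choose $\delta\in(0,1)$ with $(1-\delta)^{-p}=3/2$. Splitting the integral in \eqref{renewal} at $\delta t$ gives
\[
\Delta(t)\le2G(\delta t)+\tfrac12\Delta((1-\delta)t).
\]
So the finite quantity $J=\sup_tt^p\Delta(t)$ satisfies $J\le C+\frac34J$. Since $\Delta(0)=G(0)\le2$, we conclude that $\Delta(t)\le C(1+t)^{-p}$.

Let $F$ be either $G$ or $\Delta$. It is a positive combination of decaying exponentials, so $|F'(u)|\le2F(u/2)/u$. Hence $|F(t-s)-F(t)|\le Cs\,t^{-p-1}$ for $0\le s\le t/2$. As $p>2$, we also have $\int_0^\infty sF(s)\,ds\le C$, and therefore $\int_{t/2}^\infty F\le C/t$. For $t\ge1$, equation \eqref{renewal} now gives
\begin{align*}
\Delta(t)&=G(t)+\int_0^{t/2}G(s)\Delta(t-s)\,ds+\int_0^{t/2}\Delta(s)G(t-s)\,ds\\
&=G(t)+\tfrac12\Delta(t)+G(t)+O(t^{-p-1}).
\end{align*}
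Thus $\Delta(t)=4G(t)+O(t^{-p-1})$.

\emph{Step 3: all times.} We claim that
\begin{equation}\label{Dasymp}
\Delta(t)\sim4e^{\eta t}G(t)\qquad\text{as }\min(n,t)\to\infty .
\end{equation}
Fix $A\ge1$. In the range $t\le An^2$, this follows from Step 2 and \eqref{order}, because $\eta t\to0$. By Lemma \ref{roots}, $e^{\kappa t}\Delta(t)$ decreases to $1/\Phi'(\kappa)$. So for $t\ge An^2$, by \eqref{exponent}, Step 2 and \eqref{late},
\[
(4+o(1))\,b\le e^{\kappa t}\Delta(t)\le e^{2\gamma An^2}\Delta(An^2)\le(4+o(1))\,b\,(1+Ce^{-cA}).
\]
In the same range, $b\le e^{2\gamma t}G(t)\le b(1+Ce^{-cA})$. Letting $n\to\infty$ and then $A\to\infty$ proves \eqref{Dasymp}.

By Theorem \ref{spectral}, $\E\Vt(t)$ and $\E\Et(t)$ tend to zero as $t\to\infty$. Integrating \eqref{driftV} and \eqref{driftE}, with $p_{ii}=0$, gives
\[
n^d\,\E\Et(t)=\int_t^\infty\Delta(s)\,ds,\qquad \E\Vt(t)=2\int_t^\infty\E\Et(s)\,ds-(1-n^{-d})\,\E\Et(t).
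\]
Since $\eta/\gamma\to0$, termwise integration shows that $\int_t^\infty e^{\eta s}\Sigma_{j+1}(s)\,ds\sim\frac12e^{\eta t}\Sigma_j(t)$. So \eqref{Dasymp} gives $n^d\,\E\Et(t)\sim2e^{\eta t}\Sigma_1(t)$. By \eqref{order}, $\Sigma_1(t)/\Sigma_0(t)\to0$, and a second integration gives $n^d\,\E\Vt(t)\sim2e^{\eta t}\Sigma_0(t)$. The two-sided bounds follow from \eqref{order}.
\end{proof}

\end{document}
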